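\documentclass[11pt]{article}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}

\floatstyle{boxed}
\newfloat{constr}{htb!}{lop}
\floatname{constr}{Construction}

\newcommand{\eps}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\qpoly}{\mathsf{quasipoly}}

\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Tight Bounds for Non-adaptive Threshold~Group~Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In threshold group testing, up to $d$ out of $n$ items are defective. A pool tests positive if it holds at least $u$ defectives, negative if it holds at most $\ell$, and arbitrarily in between. For fixed thresholds with gap $g:=u-\ell-1$, Cheraghchi showed that $O(d^{g+2}(\log d)\log(n/d))$ non-adaptive measurements suffice, and conjectured that $\Omega(d^{g+2}\log n/\log d)$ are necessary. We show that for every $\ell\geq1$ the optimal number is
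\[
\Theta(d^{g+2}\log n),
\]
provided that $n\geq d^{4+\eps}$, or only $n\geq d^{2+\eps}$ if $\ell$ is odd. Tolerating $e$ errors adds $\Theta(d^{g+1}e)$ to the bound. Thus the $\log d$ gap that remains open in classical group testing closes as soon as the lower threshold is positive. The proof shows that a random set of items can be completed to a small zero-sum set in an abelian group. We also attain the optimal bound with a polynomial-time decoder, and give explicit designs with $d^{g+2}\poly(\log n)$ measurements, lowering the exponent from $g+3$ to the optimal value.
\end{abstract}

\section{Introduction}

Group testing asks for the identification of at most $d$ defectives among $n$ items by measurements on pools of items. A \emph{non-adaptive} scheme fixes all pools in advance, as the rows of a Boolean matrix, and must succeed for every set of defectives. In the classical model a measurement tells whether the pool contains a defective. There, $O(d^2\log n)$ rows suffice and, for large $n$, $\Omega(d^2\log n/\log d)$ are needed \cite{DR82}. It is a long-standing problem to close this gap.

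Damaschke \cite{Dam06} introduced a model with two thresholds $0\leq\ell<u$. A pool with $u$ or more defectives is positive, a pool with $\ell$ or fewer is negative, and an adversary decides the other outcomes. With $g:=u-\ell-1$, the best one can ask is to recover a set of at least $u$ defectives up to $g$ false positives and $g$ false negatives. The case $\ell=0$ is essentially the older problem of \emph{strongly disjunct} matrices, or cover-free families, and includes the classical model. The problem specific to thresholds is the case $\ell\geq1$.

For fixed thresholds, Chen and Fu \cite{CF09} gave a non-adaptive scheme with $O(d^{u+1}\log(n/d))$ rows. Cheraghchi \cite{Che13} discovered that the exponent depends only on the gap. For $n$ large in terms of $d$, he placed the optimal number of rows between
\[
\Omega\Big(\frac{d^{g+2}}{\log^2d}+\frac{d^2\log n}{\log d}\Big)
\qquad\text{and}\qquad O\big(d^{g+2}(\log d)\log(n/d)\big).
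\]
He conjectured the lower bound $\Omega(d^{g+2}\log_dn+d^{g+1}e)$, where $e$ is the error parameter, in analogy with the bound for strongly disjunct matrices \cite{SW04}. D'yachkov, Rykov, Deppe and Lebedev \cite{DRDL13} studied the case $g=0$, where the known bounds are $\Omega(d^2\log n/\log d)$ and $O(d^2\log n)$, as in the classical model. For general $g$, the upper bound is quoted in \cite{BCE21} without its factor $\log d$. We are not aware of better lower bounds for fixed thresholds.

In this work we determine the order of the least number of rows, denoted by $m^*(n,d,e)$ (Definition~\ref{def:design}).

\begin{thm}\label{thm:main}
Fix thresholds $1\leq\ell<u$ and a constant $\eps>0$. Let $d\geq u$ and $e\geq0$. If $n\geq d^{4+\eps}$, or if $\ell$ is odd and $n\geq d^{2+\eps}$, then
\[
m^*(n,d,e)=\Theta\big(d^{g+2}\log n+d^{g+1}e\big),
\]
where the implied constants depend only on $u$ and $\eps$.
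\end{thm}

The new part is the lower bound, whose main term exceeds the conjectured one by a factor $\log d$. The hypothesis $\ell\geq1$ cannot be dropped. Indeed, for $\ell=0$ the Kautz--Singleton construction with Reed--Solomon codes \cite{KS64,Che13} uses $O((d\log_dn)^{g+2})$ rows. At $n=d^{10}$, for example, $O(d^{g+2})$ rows suffice for $\ell=0$, whereas $\Omega(d^{g+2}\log d)$ are needed for each $\ell\geq1$. For $g=0$, the exponent $2$ in the hypothesis on $n$ cannot be lowered either (Proposition~\ref{prop:dense}).

A positive lower threshold helps for the following reason. To detect the addition of a set $T$ of $g+1$ items to a set $S$, some row must contain $T$ and \emph{exactly} $\ell$ items of $S$. If $q$ does not divide $\ell$, a row can therefore be made useless in two ways: by giving it more than $\ell$ items of $S$, or by giving it a multiple of $q$. A random set disposes of all but an $O(d^{-g-1})$ fraction of the rows, since the others miss $T$ or are useless in the first way. We show that the random set can be enlarged, by only a constant factor, so that $\Omega(d\log n)$ prescribed rows become useless in the second way.

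Parity arguments are known for the simpler problem of finding a set that meets no row in exactly one item; see \cite{AFK00} on locally thin families, and \cite{CMS03} for the $\Omega(d\log(n/d))$ bound on selective families. A pigeonhole argument gives \emph{some} small set with even intersections. Our difficulty is that the set must contain all of a given random set, and that for even $\ell$ parity does not suffice.

We also address two further questions from \cite{Che13}. The first is decoding. The decoders of \cite{CF09,BCE21} use $O(d^{u+1}\log(n/d))$ rows. For $g=0$ and a known number of defectives, Bui, Chee and Vu \cite{BCV24} use $O(d^3\log^3n)$ rows and decode in time $\poly(d,\log n)$. We decode from the optimal number of rows, for every gap, in time polynomial in the size of the matrix. The second question is explicit construction, where we reach the optimal bound up to a factor $\poly(\log n)$. Table~\ref{tab:params} compares the bounds.

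\begin{table}
\caption{Bounds on the number of rows for fixed thresholds with $\ell\geq1$, no errors, and large $n$.}
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
& Earlier work & This work\\ \hline\hline
Lower bound & $\Omega(d^{g+2}/\log^2d+d^2\log_dn)$ \cite{Che13} & $\Omega(d^{g+2}\log n)$, Corollary~\ref{coro:lower}\\
With a decoder & $O(d^{u+1}\log(n/d))$ \cite{CF09,BCE21} & $O(d^{g+2}\log n)$, Theorem~\ref{thm:random}\\
Explicit & $O(d^{g+3}(\log d)\,\qpoly(\log n))$ \cite{Che13} & $d^{g+2}\poly(\log n)$, Theorem~\ref{thm:explicit}\\ \hline
\end{tabular}
\end{center}
\label{tab:params}
\end{table}

Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:zero} proves the statements on zero-sum sets, and Section~\ref{sec:lower} derives the lower bounds from them. Section~\ref{sec:constr} contains the constructions. Section~\ref{sec:concl} lists the cases that remain open.

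\subsection{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$ unless a base is shown. We write $r:=g+1=u-\ell$, and assume $u\leq d\leq n$ and $n\geq2$. Implied constants and the degrees of polynomials may depend on $u$.

We regard the rows of an $m\times n$ Boolean matrix $M$ as sets $A_1,\ldots,A_m\subseteq[n]$. A set $X\subseteq[n]$ is \emph{admissible} if $u\leq|X|\leq d$. An \emph{outcome} of $X$ is a vector $y\in\{0,1\}^m$ such that $y_j=1$ whenever $|A_j\cap X|\geq u$, and $y_j=0$ whenever $|A_j\cap X|\leq\ell$.

\begin{defn}[\cite{Che13}]\label{def:design}
The matrix $M$ is a \emph{$(d,e;u,g)$-threshold design} if, for all admissible $X,X'$ with $|X\setminus X'|>g$, every outcome of $X$ differs from every outcome of $X'$ in more than $e$ positions. The least number of rows of such a design with $n$ columns is $m^*(n,d,e)$.
\end{defn}

A row \emph{separates} $X$ and $X'$ if it contains at least $u$ items of one of them and at most $\ell$ of the other. On any other row the two sets can give the same answer. So the definition asks precisely for more than $e$ separating rows. We use the following consequence, which appears in \cite{Che13}.

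\begin{lem}\label{lem:necessity}
Let $M$ be a $(d,e;u,g)$-threshold design, and let $S,T\subseteq[n]$ be disjoint, with $|T|=r$ and $u\leq|S|\leq d-r$. Then more than $e$ rows contain $T$ and exactly $\ell$ items of $S$.
\end{lem}

\begin{proof}
A row separating $S\cup T$ and $S$ has at least $\ell+r$ items in $S\cup T$ and at most $\ell$ in $S$.
\end{proof}

\section{Zero-sum extensions of random sets}\label{sec:zero}

Throughout this section, $G$ is a finite abelian group, $U$ is a set of $N$ items, and $v\colon U\to G$ is an arbitrary map. The \emph{sum} of $S\subseteq U$ is $v(S):=\sum_{s\in S}v(s)$, and $S$ is \emph{zero-sum} if $v(S)=0$. We fix an integer $1\leq k\leq N$ and a real number $K>1$ such that
\begin{equation}\label{eq:size}
|G|\leq K^k.
\end{equation}
Our goal is to show that most $k$-subsets of $U$ lie in a zero-sum set of size $O(k)$.

The sum of $k$ random items may reveal some of these items, in which case every other small set with that sum contains them too. We prevent this by adding a random \emph{mask} to the sum. The next lemma says that a mask drawn from a slowly growing set makes every item hard to guess.

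\begin{lem}\label{lem:mask}
Let $W,W'\subseteq G$ with $W\neq\emptyset$ and $|W'|\leq K|W|$. Let $(\alpha,s_1,\ldots,s_k)$ be uniform on $W\times U^k$, and put
\[
z:=\alpha+v(s_1)+\cdots+v(s_k),\qquad \beta:=\Pr[\alpha+v(s_1)\notin W'].
\]
Let $Q$ be a random set of at most $b$ items that is conditionally independent of $(\alpha,s_1,\ldots,s_k)$ given $z$. Then
\[
\Pr[s_a\in Q\text{ for some }a]\leq k(\beta+Kb/N).
\]
\end{lem}

\begin{proof}
Write $\pi_z(s):=\Pr[s\in Q\mid z]$, so that $\sum_s\pi_z(s)\leq b$. Fix $a$, condition on all $s_{a'}$ with $a'\neq a$, and let $c:=\sum_{a'\neq a}v(s_{a'})$. The pair $(\alpha,s_a)$ is still uniform. The probability that both $s_a\in Q$ and $\alpha+v(s_a)\in W'$ is therefore
\[
\frac1{|W|N}\sum_{w\in W'}\ \sum_{s\colon w-v(s)\in W}\pi_{w+c}(s)\leq\frac{|W'|\,b}{|W|N}\leq\frac{Kb}N.
\]
Hence $\Pr[s_a\in Q]\leq\beta+Kb/N$, and we sum over $a$.
\end{proof}

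\subsection{Groups of exponent two}

We begin with the simpler case, which suffices for odd $\ell$.

\begin{lem}\label{lem:two}
Suppose that $2G=0$. With probability at least $1-4Kk^2/N$, a uniformly random $k$-subset of $U$ is contained in a zero-sum set of size at most $4k$.
\end{lem}

\begin{proof}
Let $B_t$ be the set of sums of sets of at most $t$ items. Since $|B_0|=1$ and $|B_k|\leq K^k$, some $t<k$ has $|B_{t+1}|\leq K|B_t|$. Since $2G=0$, we have $B_t+v(s)\subseteq B_{t+1}$ for every item $s$. Thus Lemma~\ref{lem:mask} applies with $W=B_t$, $W'=B_{t+1}$ and $\beta=0$. For each $\alpha\in B_t$, fix a set $J(\alpha)$ of at most $t$ items with sum $\alpha$.

Draw $(\alpha,s_1,\ldots,s_k)$ as in that lemma. Then draw an independent copy $(\alpha',s'_1,\ldots,s'_k)$ from its conditional distribution given $z$. By the lemma, some $s_a$ lies in $J(\alpha')\cup\{s'_1,\ldots,s'_k\}$ with probability at most $2Kk^2/N$. The probability that two of the $s_a$ coincide, or that one of them lies in $J(\alpha)$, is at most $2k^2/N$.

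Suppose that none of this happens. List the items $s_a$, the items $s'_a$, and the members of $J(\alpha)$ and $J(\alpha')$. The list has length at most $4k$ and sum $2z=0$. The items that occur an odd number of times thus form a zero-sum set, and this set contains the $k$ distinct items $s_a$.

Conditioned on the $s_a$ being distinct, $\{s_1,\ldots,s_k\}$ is a uniform $k$-subset. Our success event implies distinctness, so the conditioning can only increase its probability.
\end{proof}

\subsection{Groups of arbitrary exponent}

If $qG=0$, we would like to combine $q$ copies in the same way. However, an item shared by two masks no longer cancels. We therefore use only masks that can be represented away from any small set of items.

Fix an integer $D\geq2k$. For $0\leq t\leq D$, define the set of \emph{robust sums}
\[
W_t:=\big\{z\in G:\ \text{for every $F\subseteq U$ with $|F|\leq D-t$, some $t$-subset of $U\setminus F$ has sum $z$}\big\}.
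\]
In particular $W_0=\{0\}$. Adding an item to a robust sum need not give a robust sum. The main step is to show that it usually does, for a suitable $t$.

\begin{lem}\label{lem:robust}
Suppose that $N\geq4D^2$. There is $t\leq k$ such that $W_t\neq\emptyset$, $|W_{t+1}|\leq K|W_t|$, and, for independent uniform $\alpha\in W_t$ and $s\in U$,
\[
\beta:=\Pr[\alpha+v(s)\notin W_{t+1}]\leq3KD/\sqrt N.
\]
\end{lem}

\begin{proof}
Choose $t\in\{0,\ldots,D\}$ to maximize $|W_t|K^{-t}$. The maximum is at least $1$, so $W_t\neq\emptyset$, and $t\leq k$ by \eqref{eq:size}. As $t+k\leq D$, maximality gives
\begin{equation}\label{eq:growth}
|W_{t+h}|\leq K^h|W_t|\qquad(0\leq h\leq k).
\end{equation}
Let $\alpha\in W_t$, and let $P$ be a set of at most $k$ items. Say that $\alpha$ \emph{absorbs} $P$ if $P\neq\emptyset$ and $\alpha+v(P)\in W_{t+|P|}$. Call $P$ \emph{free} for $\alpha$ if no subset of $P$ is absorbed. Call $P$ a \emph{circuit} for $\alpha$ if it is an inclusion-minimal absorbed set and $|P|\geq2$. Thus $\beta$ is the probability that $\{s\}$ is free for $\alpha$. We show that there are few free $k$-sets and few circuits, and conclude that there are few free singletons.

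\emph{Free sets.} For $0\leq h\leq k$, let $f(z,h)$ count the pairs $(\alpha,P)$ in which $\alpha\in W_t$, $P$ is a free $h$-set for $\alpha$, and $\alpha+v(P)=z$. We claim that
\begin{equation}\label{eq:free}
f(z,h)\leq D^h.
\end{equation}
The proof is an induction of the kind used in the sunflower lemma \cite{ER60}. The case $h=0$ is clear. Let $h\geq1$ and $f(z,h)>0$. Then $z\notin W_{t+h}$, so some set $F$ of at most $D-t-h$ items meets every $(t+h)$-set with sum $z$. Consider any pair $(\alpha,P)$ counted by $f(z,h)$. Since $|F\cup P|\leq D-t$, there is a $t$-set $J$ with sum $\alpha$ that avoids $F\cup P$. The $(t+h)$-set $J\cup P$ has sum $z$, so it meets $F$, necessarily inside $P$. Subsets of free sets are free, and hence
\[
f(z,h)\leq\sum_{s\in F}f(z-v(s),h-1)\leq D^h.
\]

\emph{Circuits.} Consider a pair $(\alpha,P)$ in which $P$ is a circuit of size $h$ for $\alpha$. It is specified by the element $z=\alpha+v(P)$ of $W_{t+h}$, an item $s\in P$, and the pair $(\alpha,P\setminus\{s\})$, which is counted by $f(z-v(s),h-1)$. By \eqref{eq:growth} and \eqref{eq:free}, there are at most $K^h|W_t|\cdot N\cdot D^{h-1}$ such pairs.

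\emph{Free singletons.} Put $\theta:=1/(K\sqrt N)$, so that $KD\theta\leq1/2$. Choose $\alpha\in W_t$ uniformly. Form a set $Y$ by keeping each item $s$ for which $\{s\}$ is free independently with probability $\theta$. Then $\E|Y|=\theta\beta N$. The expected number of circuits inside $Y$ is at most
\[
\sum_{h\geq2}NK^hD^{h-1}\theta^h\leq2NK^2D\theta^2=2D.
\]
By \eqref{eq:size} and \eqref{eq:free}, the expected number of free $k$-sets inside $Y$ is at most $|G|D^k\theta^k\leq(KD\theta)^k\leq1$.

Delete from $Y$ one item of each circuit and of each free $k$-set that it contains. Fewer than $k$ items remain, because every $k$-subset of $Y$ either is free or contains a circuit. Taking expectations gives $\theta\beta N\leq(k-1)+2D+1\leq3D$, which is the required bound.
\end{proof}

\begin{lem}[Lemma~\ref{lem:two}, for any exponent]\label{lem:general}
Suppose that $qG=0$ for an integer $q\geq2$. With probability at least $1-8Kq^2k^2/\sqrt N$, a uniformly random $k$-subset of $U$ is contained in a zero-sum set of size at most $2qk$.
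\end{lem}

\begin{proof}
Set $D:=2qk$. We may assume that $\sqrt N>8Kq^2k^2$, and then $N\geq4D^2$. Take $t$ from Lemma~\ref{lem:robust}. Lemma~\ref{lem:mask} applies with $W=W_t$, $W'=W_{t+1}$ and $\beta\leq6Kqk/\sqrt N$.

Draw $z$ as in that lemma. Given $z$, draw $q$ independent tuples $(\alpha^c,s_1^c,\ldots,s_k^c)$, $c\in[q]$, from the conditional distribution. Each tuple on its own is uniform on $W_t\times U^k$. Apply Lemma~\ref{lem:mask} to each tuple, with $Q$ the set of items in the other tuples. Including repetitions within a tuple, we find that the $qk$ items $s_a^c$ are distinct except with probability at most
\[
qk\Big(\beta+\frac{Kqk}N\Big)+\frac{qk^2}N\leq\frac{8Kq^2k^2}{\sqrt N}.
\]
Suppose that they are distinct. For $c=1,\ldots,q$ in turn, choose a $t$-set $J^c$ with sum $\alpha^c$ that avoids these $qk$ items and the sets already chosen. This is possible because $\alpha^c\in W_t$ and at most $qk+(q-1)t\leq D-t$ items are excluded.

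The $q$ sets $J^c\cup\{s_1^c,\ldots,s_k^c\}$ are disjoint, and each has sum $z$. Their union has sum $qz=0$ and size at most $2qk$, and it contains $\{s_1^1,\ldots,s_k^1\}$. We pass to a uniform $k$-subset as in Lemma~\ref{lem:two}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Let $M$ have rows $A_1,\ldots,A_m$. For disjoint sets $T,R\subseteq[n]$, define the set of \emph{light} rows
\[
L(T,R):=\{j\in[m]:\ T\subseteq A_j,\ |A_j\cap R|\leq\ell\}.
\]
If $S\supseteq R$, only these rows can serve $S$ and $T$ in Lemma~\ref{lem:necessity}.

\begin{lem}\label{lem:light}
If $(T,R)$ is a uniformly random pair of disjoint sets of sizes $r$ and $k$, then
\[
\E|L(T,R)|\leq m\binom ur\Big/\binom{k+r}r.
\]
\end{lem}

\begin{proof}
Condition on $X=T\cup R$, so that $T$ is a uniform $r$-subset of $X$. Row $j$ can be light only if $|A_j\cap X|\leq u$ and $T\subseteq A_j\cap X$. This leaves at most $\binom ur$ choices of $T$.
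\end{proof}

We cannot apply Section~\ref{sec:zero} directly to $R$ and its light rows, because the group would then depend on $R$. Instead we take two random sets, and extend each with respect to the light rows of the other. In the next theorem the thresholds need not be constant.

\begin{thm}\label{thm:lower}
Let $\ell\geq1$, and let $q\geq2$ be an integer that does not divide $\ell$. Put
\[
k:=\Big\lfloor\frac{d-r}{4q}\Big\rfloor,\qquad
K:=\begin{cases}n/(2d^2)&\text{if }q=2,\\ \sqrt n/(8d^2)&\text{if }q>2.\end{cases}
\]
If $k\geq u$ and $K>1$, then the number of rows of every $(d,0;u,g)$-threshold design with $n$ columns satisfies
\[
m\geq\frac{k\log_qK}{4}\cdot\binom{k+r}r\Big/\binom ur.
\]
\end{thm}

\begin{proof}
Suppose that $m$ is smaller. Put $\rho:=k\log_qK$ and $N:=\lfloor(n-r)/2\rfloor$. Since $n\geq d\geq8u+r$, we have $N\geq n/4$. Together with $qk\leq d/4$, this bounds by $1/8$ the failure probability in Lemma~\ref{lem:two} if $q=2$, and that in Lemma~\ref{lem:general} if $q>2$.

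Choose disjoint sets $T,U_1,U_2\subseteq[n]$ of sizes $r,N,N$ uniformly at random. Then choose uniform $k$-subsets $R_1\subseteq U_1$ and $R_2\subseteq U_2$ independently, and let $L_i:=L(T,R_i)$. By Lemma~\ref{lem:light} we have $\E|L_i|<\rho/4$, so
\[
\Pr[|L_i|>\rho]<1/4\qquad(i=1,2).
\]

Condition on $T,U_1,U_2,R_2$, and suppose that $|L_2|\leq\rho$. The group $G:=\Z_q^{L_2}$ has order at most $q^\rho=K^k$. For $s\in U_1$, let $v(s)\in G$ be column $s$ of $M$ restricted to the rows in $L_2$. The map $v$ is now fixed, while $R_1$ is still uniform in $U_1$. Hence, with conditional probability at least $7/8$, there is a set $S_1$ such that
\[
R_1\subseteq S_1\subseteq U_1,\qquad|S_1|\leq2qk,\qquad|A_j\cap S_1|\equiv0\pmod q\quad\text{for all }j\in L_2.
\]
The same statement holds with the indices $1$ and $2$ exchanged. Since $\frac14+\frac14+\frac18+\frac18<1$, there is a choice for which both $S_1$ and $S_2$ exist.

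Let $S:=S_1\cup S_2$. This set avoids $T$, and $u\leq|S|\leq4qk\leq d-r$. Consider a row $A_j$ that contains $T$. If $j\notin L_1\cap L_2$, the row contains more than $\ell$ items of $R_1$ or of $R_2$, and thus of $S$. If $j\in L_1\cap L_2$, then $|A_j\cap S|=|A_j\cap S_1|+|A_j\cap S_2|$ is a multiple of $q$. In both cases $|A_j\cap S|\neq\ell$, contradicting Lemma~\ref{lem:necessity}.
\end{proof}

The next bound supplies the dependence on $e$, and it holds for all $n$ and all $\ell\geq0$. Its proof combines a random choice with a direct covering of the remaining rows. This idea was used for cover-free families by Alon and Asodi \cite{AA05} and by Abdi and Bshouty \cite{AB16}, with logarithmic losses.

\begin{prop}\label{prop:simple}
If $\ell\geq0$ and $3u\leq d\leq n$, then
\[
m^*(n,d,e)=\Omega\big(\min\{n^{g+1},d^{g+2}\}+d^{g+1}e\big).
\]
\end{prop}

\begin{proof}
Consider a design with $m$ rows, and fix a $d$-set $X$. By Lemma~\ref{lem:necessity}, each $r$-subset of $X$ lies in more than $e$ rows that meet $X$ in exactly $u$ items. Double counting gives $m\binom ur\geq(e+1)\binom dr$, which proves the second term.

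For the first term, put $k:=\lfloor(d-r)/2\rfloor\geq u$, and suppose that
\[
m\binom ur<\frac12\min\Big\{\binom nr,\ \frac k{\ell+1}\binom{k+r}r\Big\}.
\]
Choose $(T,R)$ as in Lemma~\ref{lem:light}. The probability that $T$ lies in a row of size at most $u$ is less than $1/2$. So is the probability that $|L(T,R)|>k/(\ell+1)$. Fix a pair for which neither happens. Every light row has at least $\ell+1$ items outside $T$. Adding $\ell+1$ of them to $R$ for each light row gives a set $S$ with $u\leq|S|\leq2k\leq d-r$. Every row containing $T$ has more than $\ell$ items of $S$, contradicting Lemma~\ref{lem:necessity}.
\end{proof}

\begin{coro}\label{coro:lower}
Under the hypotheses of Theorem~\ref{thm:main}, $m^*(n,d,e)=\Omega_{u,\eps}(d^{g+2}\log n+d^{g+1}e)$.
\end{coro}

\begin{proof}
In Theorem~\ref{thm:lower}, take $q=2$ for odd $\ell$ and $q=\ell+1$ for even $\ell$. The hypotheses give $K\geq n^{\eps/(2+\eps)}/2$ in the first case and $K\geq n^{\eps/(8+2\eps)}/8$ in the second. Once $d$ exceeds a constant depending on $u$ and $\eps$, we therefore have $k\geq u$, $k=\Omega(d)$ and $\log K=\Omega(\log n)$. The theorem then gives $\Omega(d^{r+1}\log n)$ rows, and Proposition~\ref{prop:simple} gives $\Omega(d^re)$.

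For smaller $d$ we need only $\Omega(\log n+e)$ rows. There are $\lfloor n/u\rfloor\geq2$ disjoint $u$-sets, and their outcomes are at pairwise distance more than $e$. Thus $m\geq\max\{\log\lfloor n/u\rfloor,e+1\}$.
\end{proof}

For $\ell=0$, Lemma~\ref{lem:necessity} says that a design is strongly disjunct, so the bound of Stinson and Wei \cite{SW04} applies for large $n$. The lower bound conjectured in \cite{Che13} thus holds for all fixed thresholds.

\section{Constructions}\label{sec:constr}

\subsection{Probabilistic upper bound and decoding}

As in \cite{Che13}, we stack random matrices of geometrically decreasing densities. Letting their heights grow geometrically avoids the factor $\log d$. Our addition is the decoder, which examines only sets of $r$ items. Its last step is the exchange procedure of \cite{Dam06,CF09}. We use the constants
\[
c:=(4u)^{-u},\quad\gamma:=\frac{c}{3\cdot2^u},\quad b:=\Big\lceil\log\frac4{c\gamma^\ell}\Big\rceil,\quad\eta:=2^{-b(\ell+1)},\quad\delta:=\min\{\gamma,\eta\},
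\]
which depend only on the thresholds.

\begin{constr}
\caption{A random design and its decoder.}
\begin{itemize}
\item {\it Given:} Parameters $n,d,e,\ell,u$, and a sufficiently large constant $C=C(u)$.
\item {\it Construction:} For $i=0,\ldots,\lceil\log d\rceil+b$, take $m_i:=2^{ir}\lceil C(2^i\log n+e)\rceil$ rows of \emph{level} $i$. Each contains each item with probability $2^{-i}$, and all choices are independent.
\item {\it Decoding:} For $|T|\in\{0,r\}$, let $\sigma_i(T)$ be the number of level-$i$ rows that contain $T$ and are reported positive, divided by $m_i2^{-i|T|}$.
\begin{enumerate}
\item Let $i^*$ be the largest $i\leq\lceil\log d\rceil$ with $\sigma_i(\emptyset)\geq2\gamma$.
\item \emph{Accept} each $r$-set $T$ with $\sigma_{i^*+b}(T)\geq3\eta$.
\item Start with $Y=\emptyset$. As long as possible, remove at most $g$ items from $Y$ and add $g+1$ new ones, so that all $r$-subsets of the resulting set are accepted. Output $Y$.
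\end{enumerate}
\end{itemize}
\label{constr:random}
\end{constr}

\begin{thm}\label{thm:random}
Let $0\leq\ell<u$ be fixed. Construction~\ref{constr:random} has $m=O(d^{g+2}\log n+d^{g+1}e)$ rows. With probability at least $1-1/n$, it is a $(d,e;u,g)$-threshold design with the following property. Given any vector within distance $e$ of an outcome of any admissible $X$, the decoder runs in time $\poly(n,m)$ and returns $Y$ with $|Y\setminus X|\leq g$ and $|X\setminus Y|\leq g$.
\end{thm}

\begin{proof}
The bound on $m$ is a geometric sum. Fix a level $i$, an admissible $X$ with $\tau:=|X|2^{-i}\leq1$, a set $T$ of size $0$ or $r$, and $a\in\{\ell+1,u\}$. Put $\mu:=m_i2^{-i|T|}$. For a random row $A$ of level $i$, let $P_a:=\Pr[|A\cap X|\geq a\mid T\subseteq A]$.

The number of level-$i$ rows that contain $T$ and at least $a$ items of $X$ is binomial with mean $\mu P_a\leq\mu$. By the Chernoff bound, it deviates from its mean by more than $\delta\mu/2$ with probability at most $2\exp(-\delta^2\mu/12)$. There are at most $4n^{2^i+r}$ triples $(X,T,a)$ at this level, and $\mu\geq C(2^i\log n+e)$. For large $C$, a union bound over all levels shows that no such deviation occurs, with probability at least $1-1/n$. Assume this from now on. As also $e\leq\delta\mu/2$, every input allowed for $X$ satisfies $P_u-\delta\leq\sigma_i(T)\leq P_{\ell+1}+\delta$.

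If $T\cap X=\emptyset$, a union bound gives $P_{\ell+1}\leq\tau^{\ell+1}$. If $T\subseteq X$, then $X\setminus T$ contains $u-|T|$ disjoint groups of $\lfloor|X|/u\rfloor\geq|X|/(2u)$ items each. The row $A$ meets each group independently with probability at least $1-\exp(-\tau/(2u))\geq\tau/(4u)$. Consequently,
\begin{align}
\sigma_i(T)&\leq\tau^{\ell+1}+\delta&&\text{if }T\cap X=\emptyset,\label{eq:out}\\
\sigma_i(T)&\geq c\,\tau^{u-|T|}-\delta&&\text{if }T\subseteq X.\label{eq:in}
\end{align}
Both bounds apply to $T=\emptyset$.

At level $\lceil\log|X|\rceil$ we have $1/2<\tau\leq1$, so \eqref{eq:in} gives $\sigma_i(\emptyset)\geq2\gamma$. Thus $i^*$ exists and $\tau\leq1$ at level $i^*$. There, \eqref{eq:out} gives $\tau\geq\gamma$. At level $i^*+b$ we therefore have $\gamma2^{-b}\leq\tau\leq2^{-b}$. An $r$-subset of $X$ then scores at least $c\gamma^\ell2^{-b\ell}-\delta\geq3\eta$ and is accepted. An $r$-set disjoint from $X$ scores at most $2\eta$ and is not accepted.

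This proves the design property. Otherwise a single vector would be an allowed input for admissible sets $X,X'$ with $|X\setminus X'|\geq r$, and an $r$-subset of $X\setminus X'$ would be both accepted and not accepted.

In the last step of the decoder, all $r$-subsets of $Y$ are accepted at all times, so $|Y\setminus X|\leq g$. Each move enlarges $Y$. Hence there are at most $d+g$ moves, and each is found by exhaustive search in polynomial time. If $|X\setminus Y|>g$, then removing $Y\setminus X$ and adding $g+1$ items of $X\setminus Y$ is a legal move. So $|X\setminus Y|\leq g$ at the end.
\end{proof}

Corollary~\ref{coro:lower} and Theorem~\ref{thm:random} together prove Theorem~\ref{thm:main}.

\subsection{Explicit designs from dispersers}

The explicit designs of \cite{Che13} take the union of every row of a Kautz--Singleton matrix, which selects $T$, with every row of a second matrix, which supplies $\ell$ more defectives. This product costs a factor of at least $d$. We avoid the loss by pairing each coordinate of the underlying code with only $\poly(\log n)$ rows of the second matrix. These rows come from the dispersers of Ta-Shma, Umans and Zuckerman, which we use in the following form.

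\begin{thm}[\cite{TUZ07}]\label{thm:tuz}
Fix $\xi>0$. For every $n$ and every power of two $w\leq n$, one can construct in time $\poly(n)$ sets $B_0,\ldots,B_{h-1}\subseteq[n]$, with $h\geq w/\poly(\log n)$, such that every item lies in at most $\Delta=\poly(\log n)$ of the sets, and every $w$-subset of $[n]$ meets at least $(1-\xi)h$ of them.
\end{thm}

We take $\xi:=1/(4u)$, and note that then $h\leq2w\Delta$. For $s\in[n]$, let $f_s$ be the polynomial whose coefficients are the binary digits of $s-1$. Over any prime field, the polynomials of two distinct items agree at no more than $\log n$ points.

\begin{constr}
\caption{An explicit design.}
\begin{itemize}
\item {\it Given:} Parameters $n,d,e,\ell,u$.
\item {\it Construction:} For each power of two $w$ with $1\leq w\leq d/u$, take the sets of Theorem~\ref{thm:tuz} and put $\lambda:=\lceil16uw\Delta/h\rceil$. Let $p$ be the least prime with $p\geq\max\{h,32u^2w\log n\}$, and let $p'$ be the least prime with $p'>\lambda^2\log n$. For all $j\in\F_p=\{0,\ldots,p-1\}$ and $j'\in\F_{p'}$, all $E\subseteq\F_p$ with $|E|\leq r$, and all $E'\subseteq\F_{p'}$ with $|E'|=\ell$, include $\lceil8(e+1)/p\rceil$ copies of the row
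\[
\{s\in[n]:f_s(j)\in E\}\ \cup\ \{s\in B_{j\bmod h}:f_s(j')\in E'\}.
\]
\end{itemize}
\label{constr:explicit}
\end{constr}

\begin{thm}\label{thm:explicit}
For fixed $0\leq\ell<u$, Construction~\ref{constr:explicit} gives a $(d,e;u,g)$-threshold design with $(d^{g+2}+d^{g+1}e)\,\poly(\log n)$ rows, in deterministic time polynomial in the size of the matrix.
\end{thm}

\begin{proof}
We have $p\leq w\,\poly(\log n)$ and $p'\leq\poly(\log n)$. Each $w$ contributes $O((p^{r+1}+p^re)(p')^{\ell+1})$ rows, which gives the size bound.

Let $X,X'$ be admissible with $|X\setminus X'|\geq r$. We may assume that $|X|\geq|X'|$, since otherwise $|X'\setminus X|\geq r$ as well and we can exchange the sets. Choose an $r$-set $T\subseteq X\setminus X'$, and choose $w$ with $uw\leq|X|<2uw$. The set $V:=X\cup X'$ has at most $4uw$ items.

The set $X\setminus T$ contains $\ell$ disjoint $w$-sets. At most $\ell\xi h\leq h/4$ of the sets $B_i$ miss one of them. At most $|V|\Delta/\lambda\leq h/4$ of the sets $B_i$ contain more than $\lambda$ items of $V$. So for at least $\lfloor p/h\rfloor h/2\geq p/4$ values of $j$, the set $B:=B_{j\bmod h}$ satisfies
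\[
|B\cap(X\setminus T)|\geq\ell\qquad\text{and}\qquad|B\cap V|\leq\lambda.
\]
Discard each $j$ for which $f_s(j)=f_{s'}(j)$ for some $s\in T$ and $s'\in V\setminus T$. This removes at most $r|V|\log n\leq p/8$ values.

For a remaining $j$, choose an $\ell$-set $Z\subseteq B\cap(X\setminus T)$. Since $p'>\lambda^2\log n$, there is $j'\in\F_{p'}$ such that $s\mapsto f_s(j')$ is injective on $B\cap V$. The row with $E=\{f_s(j):s\in T\}$ and $E'=\{f_s(j'):s\in Z\}$ meets $V$ in exactly $T\cup Z$, so it separates $X$ and $X'$. There are at least $p/8$ such $j$, and counting copies gives at least $e+1$ separating rows.
\end{proof}

\subsection{The case of few items}

Finally, we show that Theorem~\ref{thm:main} needs some hypothesis on $n$.

\begin{prop}\label{prop:dense}
For fixed $0\leq\ell<u$ and every $d\leq n$, we have $m^*(n,d,0)=O(n^{g+1}\log^2n)$.
\end{prop}

\begin{proof}
Place the items at the leaves of a balanced binary tree, and identify each node with the ordered set of leaves below it. Let $\mathcal I$ consist of all unions of a non-root node with an initial segment of its sibling, where the segment may be empty or complete. Then $|\mathcal I|=O(n\log n)$. For each item $s$, the family $\mathcal I$ contains a chain that grows from $\{s\}$ to $[n]$ one item at a time.

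Let $\mathcal Q$ be a family of $O(\log n)$ subsets of $[n]$ whose intersections with any set of at most $2u$ items include all subsets of that set. A random family has this property, by a union bound. Take as rows all sets $E\cup(I\cap Q)$ with $E\subseteq[n]$, $|E|\leq g$, $I\in\mathcal I$ and $Q\in\mathcal Q$.

Let $X,X'$ be admissible, let $T\subseteq X\setminus X'$ have size $r$, and pick $s\in T$. Put $V:=X\cup X'$, and choose $I\in\mathcal I$ containing $s$ with $|I\cap V|=\min\{|V|,2u\}$.

If $|I\cap X|\geq u$, choose $Q$ so that $I\cap Q\cap V$ consists of $s$ and $\ell$ items of $X\setminus T$, and let $E:=T\setminus\{s\}$. Otherwise $I$ does not contain $V$, so $|I\cap V|=2u$ and $I$ contains more than $u$ items of $X'\setminus X$. Choose $Q$ so that $I\cap Q\cap V$ consists of $u$ of them, and let $E:=\emptyset$. In both cases the row separates $X$ and $X'$.
\end{proof}

Thus the bound $\Omega(d^{g+2}\log n)$ fails for $n\leq d^{(g+2)/(g+1)-\eps}$. Together with Proposition~\ref{prop:simple} and Theorem~\ref{thm:random}, this also shows that $m^*(n,d,0)$ is within a factor $O(\log^2n)$ of $\min\{n^{g+1},d^{g+2}\}$ throughout the range $3u\leq d\leq n$.

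\section{Concluding remarks}\label{sec:concl}

We have determined the number of non-adaptive measurements up to a constant factor, for all fixed thresholds with $\ell\geq1$ and all $n\geq d^{4+\eps}$. It is natural to expect the same answer whenever $n\geq d^{(g+2)/(g+1)+\eps}$. We have proved this only for $g=0$ and odd $\ell$. In the remaining part of that range, our bounds for $e=0$ are $\Omega(d^{g+2})$ and $O(d^{g+2}\log d)$.

For $\ell=0$ and $n$ superpolynomial in $d$, the classical gap remains open. Our method does not apply there, since every modulus divides zero.

It also remains to find the correct dependence on growing thresholds, to remove the extra logarithms from the explicit construction, and to decode from the optimal number of rows in time $\poly(d,\log n)$.

\begin{thebibliography}{99}

\bibitem{AB16} A.~Z. Abdi and N.~H. Bshouty. Lower bounds for cover-free families. \emph{Electron. J. Combin.} 23, 2016. arXiv:1502.03578.

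\bibitem{AA05} N.~Alon and V.~Asodi. Learning a hidden subgraph. \emph{SIAM J. Discrete Math.} 18:697--712, 2005.

\bibitem{AFK00} N.~Alon, E.~Fachini and J.~K\"orner. Locally thin set families. \emph{Combin. Probab. Comput.} 9:481--488, 2000.

\bibitem{BCV24} T.~V. Bui, Y.~M. Chee and V.~K. Vu. Efficient designs for threshold group testing without gap. In \emph{Proc. IEEE ISIT}, 2024. arXiv:2405.05827.

\bibitem{BCE21} T.~V. Bui, M.~Cheraghchi and I.~Echizen. Improved non-adaptive algorithms for threshold group testing with a gap. \emph{IEEE Trans. Inform. Theory} 67, 2021. arXiv:2001.01008.

\bibitem{CF09} H.-B. Chen and H.-L. Fu. Nonadaptive algorithms for threshold group testing. \emph{Discrete Appl. Math.} 157:1581--1585, 2009.

\bibitem{Che13} M.~Cheraghchi. Improved constructions for non-adaptive threshold group testing. \emph{Algorithmica} 67:384--417, 2013. arXiv:1002.2244.

\bibitem{CMS03} A.~E.~F. Clementi, A.~Monti and R.~Silvestri. Distributed broadcast in radio networks of unknown topology. \emph{Theoret. Comput. Sci.} 302:337--364, 2003.

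\bibitem{Dam06} P.~Damaschke. Threshold group testing. In \emph{General Theory of Information Transfer and Combinatorics}, LNCS 4123, pages 707--718, 2006.

\bibitem{DR82} A.~G. D'yachkov and V.~V. Rykov. Bounds on the length of disjunctive codes. \emph{Problemy Peredachi Informatsii} 18(3):7--13, 1982.

\bibitem{DRDL13} A.~D'yachkov, V.~Rykov, C.~Deppe and V.~Lebedev. Superimposed codes and threshold group testing. In \emph{Information Theory, Combinatorics, and Search Theory}, LNCS 7777, pages 509--533, 2013. arXiv:1401.7485.

\bibitem{ER60} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.} 35:85--90, 1960.

\bibitem{KS64} W.~H. Kautz and R.~C. Singleton. Nonrandom binary superimposed codes. \emph{IEEE Trans. Inform. Theory} 10:363--377, 1964.

\bibitem{SW04} D.~R. Stinson and R.~Wei. Generalized cover-free families. \emph{Discrete Math.} 279:463--477, 2004.

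\bibitem{TUZ07} A.~Ta-Shma, C.~Umans and D.~Zuckerman. Lossless condensers, unbalanced expanders, and extractors. \emph{Combinatorica} 27:213--240, 2007.

\end{thebibliography}

\end{document}
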